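\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title{Zero-cycles on Calabi--Yau hypersurfaces with separated variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Hb}{\overline{H}}

\begin{document}

\begin{abstract}
Let $X\subset\PP^{2N-1}$ be a smooth hypersurface $f(x)=g(y)$, where $f$ and $g$ are forms of degree $2N$ in $N\geq 2$ variables each. We prove the generalized Bloch conjecture for the automorphisms $(x:y)\mapsto(x:\zeta y)$, and we prove that their eigenspaces without holomorphic forms are supported on a divisor. For $N=3$ this answers Voisin's question on sextic fourfolds with an involution for all sextics of this form, with the involution $(x:y)\mapsto(x:-y)$. For the sextics $f(x)=f(y)$ with the involution $(x:y)\mapsto(y:-x)$, we show that the generalized Bloch conjecture is equivalent to Voisin's conjecture on the square of a K3 double plane.
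\end{abstract}

\maketitle
\tableofcontents

Let $X$ be a smooth complex Calabi--Yau hypersurface of dimension $n$, and let $A_0(X)$ be its Chow group of zero-cycles of degree zero. The generalized Bloch conjecture predicts that an automorphism acting on $H^{n,0}(X)$ by a sign acts on $A_0(X)$ by the same sign. The generalized Hodge conjecture predicts that a Hodge substructure of $H^n(X,\QQ)$ with no $(n,0)$-part is supported on a divisor. The first prediction implies the second for the substructures cut out by the automorphism \cite{BS}, and Voisin proved converse statements for general hypersurfaces \cite{V15}.

In \cite{V15}, Voisin singled out the sextic fourfolds whose equation is invariant under an involution $\iota$ of $\CC^6$ with two eigenspaces of dimension three. Such an involution acts by $-1$ on $H^{4,0}(X)$, and she asked whether $H^4(X,\QQ)^\iota$ is supported on a divisor. The quotient $X/\iota$ is not uniruled, so the divisor cannot be produced from a covering family of rational curves on it. Her interest came from the sextics $f(x)=f(y)$, which are related to zero-cycles on the square of the K3 surface $w^2=f(x)$.

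Results of this type are known for K3 surfaces \cite{V12}, for quintic threefolds with an involution \cite{V92} and for certain intersections of quadrics \cite{Hu}, \cite{Pe}. For sextic fourfolds the answer is immediate when $\iota$ is a product of three commuting reflections that preserve $X$, because the quotient by each reflection is a Fano variety. Diamond \cite{Di} recently treated the sextic $f(x)=f(y)$ when $f$ has Waring rank three, in which case $X$ is the Fermat sextic.

In this paper we consider all smooth hypersurfaces $f(x)=g(y)$ of degree $2N$ in two groups of $N$ variables, with no symmetry imposed on $f$ or $g$. We show that $(x:y)\mapsto(x:\zeta y)$ acts on $A_0(X)$ by $\zeta^N$, as predicted. We also identify $A_0(X)$ in terms of the Calabi--Yau double covers $S_f$ and $S_g$ of $\PP^{N-1}$ (Theorem \ref{main}). The cohomology on which the action is different lies in the image of a cylinder homomorphism (Theorem \ref{cyl}). For $N=3$ this gives a positive answer to Voisin's question on a family with $38$ moduli, and the method also covers a second family with $43$ moduli. We do not answer her question for the general invariant sextic, which depends on $218$ moduli. For the sextics $f(x)=f(y)$ we prove that it is equivalent to the corresponding question on $S_f\times S_f$, and we answer it for a dense set of $f$ (Corollary \ref{shioda}).

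Following Shioda and Katsura \cite{SK}, we compare $X$ with products of two cyclic covers of projective space. We then multiply each cover by an auxiliary curve. In cohomology this is the half twist of van Geemen \cite{vG}, which was studied for cyclic covers by van Geemen and Izadi \cite{vGI}. A weighted form of Roitman's argument with lines of high contact \cite{R1} shows that the relevant part of each product is divisible by the Lefschetz motive. The two auxiliary curves together account for only one of the two Lefschetz factors obtained in this way. The remaining factor kills the zero-cycles.

The paper has four sections and an Appendix. The first section fixes the notation and states the known results that we use. The second contains the argument with weighted lines and introduces the auxiliary curves. In the third we study the motives of cyclic covers. The fourth contains the main theorems and their consequences for sextic fourfolds. The Appendix proves two standard statements in the form needed here.

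\section{Notation and known results}

All varieties are complex. Chow groups and cohomology have rational coefficients unless we say otherwise. When characters occur, we extend the coefficients to $\CC$. For $Z$ projective and connected, $A_0(Z)\subset CH_0(Z)$ is the subgroup of classes of degree zero.

If a finite group $G$ acts on a quasi-projective variety $Z$, then
\begin{equation}\label{quot}
CH_0(Z/G)\simeq CH_0(Z)^G
\end{equation}
by \cite[Example 1.7.6]{Fu}. For $G$ abelian and $\chi$ a character of $G$, we put
$$p_\chi=\frac{1}{|G|}\sum_{\gamma\in G}\chi(\gamma)^{-1}\gamma,$$
and a subscript $\chi$ denotes the image of $p_\chi$. A character is \emph{faithful} if it is injective.

\begin{lemma}\label{boundary}
Let $Z^\circ\subset Z$ be a $G$-stable open subset. Suppose that $\chi$ is nontrivial on the stabilizer of each point of $Z\setminus Z^\circ$. Then $CH_0(Z)_\chi\simeq CH_0(Z^\circ)_\chi$.
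\end{lemma}

\begin{proof}
The projector $p_\chi$ kills every point of $Z\setminus Z^\circ$. Apply it to the exact sequence
$CH_0(Z\setminus Z^\circ)\to CH_0(Z)\to CH_0(Z^\circ)\to 0$.
\end{proof}

We use covariant Chow motives. We write $\hh(Z)$ for the motive of a smooth projective variety, and $\hh(\PP^1)=\mathbf 1\oplus\LL$. For $Z$ of pure dimension $n$ we have
$$\operatorname{Hom}\bigl(\hh(Z)\otimes\LL^i,\hh(Z')\otimes\LL^j\bigr)=CH_{n+i-j}(Z\times Z').$$
The dual of the summand $(Z,p)$ of $\hh(Z)$ is $(Z,{}^tp)\otimes\LL^{-n}$. We put $CH_0(M)=\operatorname{Hom}(\mathbf 1,M)$.

\begin{definition}
A motive is divisible by $\LL^c$ if it is a direct summand of $\hh(T)\otimes\LL^c$ for some smooth projective $T$.

Let $Z$ be smooth projective of dimension $n\geq 2$. A subspace of $H^n(Z)$ is cylindrical if it lies in the image of the cylinder homomorphism
$$\Gamma_*:H^{n-2}(T)\to H^n(Z)$$
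for some smooth projective $T$ of pure dimension $n-2$ and some family of $1$-cycles $\Gamma\in CH_{n-1}(T\times Z)$.
\end{definition}

A motive divisible by $\LL$ has no zero-cycles. A cylindrical subspace is contained in $N^1H^n(Z)$, the space of classes supported on a divisor, because the support of $\Gamma$ does not dominate $Z$.

The next proposition is a form of the argument of Bloch and Srinivas \cite{BS}; see \cite{Vi} for refinements like its second part. We include a proof in the Appendix.

\begin{proposition}\label{bs}
Let $Z$ be smooth projective of pure dimension $n$, and let $M=(Z,p)$ satisfy $CH_0(M)=0$.

a) $M$ is a direct summand of $\hh(D)\otimes\LL$ with $D$ of pure dimension $n-1$.

b) If ${}^tp=p$ and $n\geq 2$, then $M$ is a direct summand of $\hh(T)\otimes\LL$ with $T$ of pure dimension $n-2$.
\end{proposition}

\begin{corollary}\label{groupcyl}
Let a finite group $G$ act on a connected smooth projective variety $Z$ of dimension $n\geq 2$. Let $q\in\QQ[G]$ be an idempotent that is fixed by $\gamma\mapsto\gamma^{-1}$ and kills $A_0(Z)$. Then $qH^n(Z)$ is cylindrical.
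\end{corollary}

\begin{proof}
Choose a $G$-invariant class $o\in CH_0(Z)$ of degree one. The augmentation of $q$ is $0$ or $1$. Put $p=q$ in the first case and $p=q-[Z\times o]-[o\times Z]$ in the second. Then $p$ is a symmetric projector that kills $CH_0(Z)$ and agrees with $q$ on $H^n(Z)$. Apply Proposition \ref{bs} b).
\end{proof}

For $Z$ connected, smooth and projective of dimension $n$, we write
$$\Hb(Z)=H^n(Z)/N^1H^n(Z).$$
The following facts are also proved in the Appendix.

\begin{proposition}\label{hbar}
a) The Hodge structure $\Hb(Z)$ depends only on the function field of $Z$. If a finite group $G$ acts on $Z$ and $W$ is a smooth projective model of $Z/G$, then $\Hb(W)=\Hb(Z)^G$.

b) Let $n=4$. The Hodge conjecture holds for $H^4(Z)$ if and only if $\Hb(Z)$ has no nonzero Hodge class. The generalized Hodge conjecture holds for $H^4(Z)$ if and only if every nonzero Hodge substructure of $\Hb(Z)$ has a nonzero $(4,0)$-part.
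\end{proposition}

We will use that smooth Fano varieties are rationally connected \cite{Ca}, \cite{KMM}, and so have $A_0=0$. We also need the following two theorems.

\begin{theorem}[Roitman \cite{R2}]\label{torsion}
If a smooth projective variety has trivial Albanese variety, then its integral Chow group of zero-cycles is torsion free.
\end{theorem}

\begin{theorem}[Voisin \cite{V12}]\label{symp}
A symplectic involution of a projective K3 surface $S$ acts trivially on $CH_0(S)$.
\end{theorem}

The last corollary of the paper concerns the following conjecture, which is proved for Kummer surfaces in \cite{V96}.

\begin{conjecture}[Voisin \cite{V96}]\label{vconj}
If $S$ is a projective K3 surface, then $u\times v=v\times u$ in $CH_0(S\times S)$ for all $u,v\in A_0(S)$.
\end{conjecture}

\section{About weighted lines and the auxiliary curves}

In this section we prove the vanishing statement on which the paper rests, and we introduce the curves to which it will be applied.

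Let $f$ be a nonconstant form in $N\geq 2$ variables $x$, with zero locus $B\subset\PP^{N-1}$. Fix positive integers $\alpha$ and $\beta$. Let $A$ be the total space of $\mathcal O(\alpha)\oplus\mathcal O(\beta)$ over $\PP^{N-1}\setminus B$. Its points are the triples $(x,z_1,z_2)$ with $f(x)\neq 0$, modulo
$$(x,z_1,z_2)\sim(\lambda x,\lambda^\alpha z_1,\lambda^\beta z_2),\qquad\lambda\in\CC^*.$$

\begin{proposition}\label{lines}
Let $\Phi(x,z_1,z_2)$ be a nonzero weighted homogeneous polynomial of degree $\delta\geq 1$, and let $U\subset A$ be its zero scheme. If $\delta<N+\alpha+\beta$, then $CH_0(U)=0$.
\end{proposition}

\begin{proof}
We adapt the argument of \cite{R1}. Let $P=(x,z_1,z_2)$ be a point of $U$, and choose a complement $V$ of $\CC x$ in $\CC^N$. For $v\in V$, $c\in\CC^\alpha$ and $c'\in\CC^\beta$, consider the weighted line
$$\gamma(s,t)=\Bigl(sx+tv,\ z_1s^\alpha+\sum_{i=1}^{\alpha}c_is^{\alpha-i}t^i,\ z_2s^\beta+\sum_{j=1}^{\beta}c'_js^{\beta-j}t^j\Bigr).$$
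Since $\Phi(P)=0$, we can write
$$\Phi(\gamma(s,t))=\sum_{i=1}^{\delta}\Phi_i(v,c,c')\,s^{\delta-i}t^i.$$
The $\Phi_i$ are polynomials on an affine space of dimension $N-1+\alpha+\beta>\delta-1$, and they all vanish at the origin. Hence $\Phi_1,\dots,\Phi_{\delta-1}$ have a common zero $(v,c,c')\neq 0$. For this choice we have
$$\Phi(\gamma(s,t))=\kappa\,t^\delta\qquad\text{with }\kappa\in\CC.$$

Let $R\subset\PP^1$ be the open set where $f(sx+tv)\neq 0$. It contains the point $0=(1:0)$. It is not all of $\PP^1$, so $CH_0(R)=0$.

The morphism $\gamma:R\to A$ sends $0$ to $P$, and it is finite. Indeed, if $v\neq 0$, its composition with $A\to\PP^{N-1}\setminus B$ is a closed embedding. If $v=0$, then $R=\mathbb A^1$ and $\gamma$ is a nonconstant polynomial map to a fiber of $A$.

If $\kappa=0$, then $\gamma$ factors through $U$, and $[P]=\gamma_*[0]=0$.

If $\kappa\neq 0$, the closed curve $\gamma(R)$ meets the Cartier divisor $U$ only at $P$. The Gysin map $CH_1(A)\to CH_0(U)$ of \cite[Section 2.6]{Fu} therefore sends its class to a positive multiple of $[P]$. But $A$ is a vector bundle of rank two, so $CH_1(A)=0$ by \cite[Proposition 1.9]{Fu}. Thus $[P]=0$ in this case too.
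\end{proof}

For $e\geq 3$ we consider the following polynomials $\varphi(z_1,z_2)$. Each has degree $e$ for the indicated weights $(a,b)$.
$$
\begin{array}{c|c|c|c}
\text{type}&e&\varphi&(a,b)\\ \hline
\mathrm{I}&\text{even}&z_1^e+z_2^2&(1,\,e/2)\\
\mathrm{II}&\text{odd}&z_1^e+z_1z_2^2&(1,\,(e-1)/2)\\
\mathrm{III}&6&z_1^3+z_2^2&(2,\,3)
\end{array}
$$
In each case
\begin{equation}\label{weights}
a+b>e/2.
\end{equation}

\begin{definition}
An auxiliary curve of order $e$ is a curve
$$C=\{\varphi(z_1,z_2)=t^e\}\subset\PP(a,b,1)$$
with $\varphi$ as in the table, together with the action of $\mu_e$ by multiplication on $t$. We put $C^\circ=\{t\neq 0\}$.
\end{definition}

The polynomial $\varphi$ is reduced. Hence the affine cone over $C$ is irreducible and smooth away from the origin, and $C$ is a connected normal curve. In particular it is smooth.

The action of $\mu_e$ is faithful and fixes $C\setminus C^\circ$ pointwise. The quotient map $C\to\PP(a,b)\simeq\PP^1$ has exactly three branch points. In type I they are the two zeros of $\varphi$ and the point $z_1=0$. In type II they are the three zeros of $\varphi$. In type III they are the zero of $\varphi$ and the points $z_1=0$ and $z_2=0$.

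\begin{lemma}\label{curve}
If $\chi$ is a faithful character of $\mu_e$, then $\LL$ is a direct summand of $\hh(C)_\chi\otimes\hh(C)_{\chi^{-1}}$.
\end{lemma}

\begin{proof}
Put $M=\hh(C)_\chi$, so that $M^\vee=\hh(C)_{\chi^{-1}}\otimes\LL^{-1}$. The composition $\mathbf 1\to M\otimes M^\vee\to\mathbf 1$ of coevaluation and evaluation is the intersection number of $p_\chi$ with the diagonal. It is enough to show that this number is not zero.

Let $\Sigma\subset C$ be the set of points with nontrivial stabilizer. For each point of $\Sigma$, the sum of $\chi^{-1}$ over the nontrivial elements of its stabilizer is $-1$. The fixed points of a nontrivial element of $\mu_e$ are simple. Therefore
$$p_\chi\cdot\Delta_C=\frac{\chi_{top}(C)-|\Sigma|}{e}=\frac{\chi_{top}(C\setminus\Sigma)}{e}=-1,$$
because $C\setminus\Sigma$ is an \'etale cover of degree $e$ of $\PP^1$ minus three points.
\end{proof}

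\section{Some results on the motives of cyclic covers}

In this section we apply Proposition \ref{lines} to products of cyclic covers. Corollary \ref{two} will be the main tool of the next section.

Let $f$ be a form of degree $el$ in $N\geq 2$ variables that defines a smooth hypersurface $B_f\subset\PP^{N-1}$. We let
$$Y_{f,e}=\{(x,w): x\neq 0,\ w^e=f(x)\}\,/\,(x,w)\sim(\lambda x,\lambda^lw)$$
be the cyclic cover of degree $e$ branched along $B_f$. It is smooth and projective. The group $\mu_e$ acts by multiplication on $w$, and it fixes pointwise the complement of $Y_{f,e}^\circ=\{w\neq 0\}$.

\begin{proposition}\label{one}
Let $C$ be an auxiliary curve of order $e$ with weights $(a,b)$, and suppose that $(e-a-b)l<N$. Then, for every faithful character $\chi$ of $\mu_e$, the motive
$$\hh(Y_{f,e})_\chi\otimes\hh(C)_{\chi^{-1}}$$
is divisible by $\LL$.
\end{proposition}

\begin{proof}
Write $Y=Y_{f,e}$. In the second section take $\alpha=al$, $\beta=bl$ and $\Phi=\varphi(z_1,z_2)-f(x)$. Then $\delta=el<N+\alpha+\beta$, so $CH_0(U)=0$ by Proposition \ref{lines}.

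Consider the morphism
$$Y^\circ\times C^\circ\to U,\qquad\bigl((x,w),(z_1,z_2,t)\bigr)\mapsto\bigl(x,(w/t)^az_1,(w/t)^bz_2\bigr).$$
Together with the first projection, it identifies $Y^\circ\times C^\circ$ with the fiber product of $Y^\circ$ and $U$ over $\PP^{N-1}\setminus B_f$. The inverse sends $(x,w,z_1,z_2)$ to the pair $\bigl((x,w),(z_1,z_2,w)\bigr)$. Thus $U$ is the quotient of $Y^\circ\times C^\circ$ by the diagonal subgroup of $\mu_e\times\mu_e$.

The character $(\chi,\chi^{-1})$ is trivial on the diagonal, so (\ref{quot}) gives
$$CH_0(Y^\circ\times C^\circ)_{(\chi,\chi^{-1})}=0.$$
A point of $Y\times C$ outside $Y^\circ\times C^\circ$ is fixed by $\mu_e\times 1$ or by $1\times\mu_e$. Lemma \ref{boundary} then gives $CH_0(Y\times C)_{(\chi,\chi^{-1})}=0$, and we conclude by Proposition \ref{bs} a).
\end{proof}

\begin{corollary}\label{two}
Let $f$ and $g$ be forms of degree $el$ in $N_1\geq 2$ and $N_2\geq 2$ variables that define smooth hypersurfaces. Suppose that some auxiliary curve of order $e$ satisfies $(e-a-b)l<\min(N_1,N_2)$. Then
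$$CH_0(Y_{f,e}\times Y_{g,e})_{(\chi^{-1},\chi)}=0$$
for every faithful character $\chi$ of $\mu_e$.
\end{corollary}

\begin{proof}
Put $M=\hh(Y_{f,e})_{\chi^{-1}}\otimes\hh(Y_{g,e})_\chi$. By Lemma \ref{curve}, $M\otimes\LL$ is a direct summand of
$$\bigl(\hh(Y_{f,e})_{\chi^{-1}}\otimes\hh(C)_\chi\bigr)\otimes\bigl(\hh(Y_{g,e})_\chi\otimes\hh(C)_{\chi^{-1}}\bigr).$$
Both factors are divisible by $\LL$, by Proposition \ref{one}. Hence $M\otimes\LL$ is divisible by $\LL^2$. Since $\LL$ is invertible, $M$ is divisible by $\LL$, and so $CH_0(M)=0$.
\end{proof}

\section{Applications}

In this section we prove our main results, Theorems \ref{main} and \ref{cyl}, and we apply them to sextic fourfolds.

Let $f(x)$ and $g(y)$ be forms of degree $d=N_1+N_2$ in $N_1\geq 2$ and $N_2\geq 2$ variables. We assume that
$$X=\{f(x)=g(y)\}\subset\PP^{d-1}$$
is smooth, which means that $B_f$ and $B_g$ are smooth. Put $n=\dim X=d-2$. The group $\mu_d$ acts on $X$ by
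$$\tau_\zeta(x:y)=(x:\zeta y).$$
The description of $H^{n,0}(X)$ by a residue shows that $\tau_\zeta^*$ acts on it by $\zeta^{N_2}$.

The following comparison uses the construction of \cite{SK}.

\begin{proposition}\label{compare}
Let $\psi$ be a character of $\mu_d$ of order $e$. If $e=1$, then $A_0(X)_\psi=0$. If $e>1$, then
$$A_0(X)_\psi\simeq CH_0(Y_{f,e}\times Y_{g,e})_{(\chi^{-1},\chi)}$$
for a faithful character $\chi$ of $\mu_e$.
\end{proposition}

\begin{proof}
Let $X^\circ\subset X$ be the open set where $f(x)\neq 0$. Its complement is the union of the lines joining a point of $B_f$ to a point of $B_g$. Any two points of this union are connected by a chain of such lines. The localization sequence therefore gives an equivariant isomorphism $A_0(X)\simeq CH_0(X^\circ)$.

Let $F_f=\{f=1\}\subset\CC^{N_1}$ and $F_g=\{g=1\}\subset\CC^{N_2}$. Then $X^\circ$ is the quotient of $F_f\times F_g$ by the diagonal subgroup of $\mu_d\times\mu_d$, and $\tau_\zeta$ is induced by $(1,\zeta)$. By (\ref{quot}),
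$$CH_0(X^\circ)_\psi\simeq CH_0(F_f\times F_g)_{(\psi^{-1},\psi)}.$$

The kernel of $\psi$ is $\mu_l$, where $l=d/e$. The map $x\mapsto(x,1)$ identifies $F_f/\mu_l$ with $Y_{f,e}^\circ$, and $\lambda\in\mu_d$ acts on this quotient as $\lambda^{-l}\in\mu_e$. The same holds for $g$. Define the faithful character $\chi$ by $\chi(\lambda^{-l})=\psi(\lambda)$. A second use of (\ref{quot}) gives
$$A_0(X)_\psi\simeq CH_0(Y_{f,e}^\circ\times Y_{g,e}^\circ)_{(\chi^{-1},\chi)}.$$
If $e=1$, the variety on the right is a proper open subset of $\PP^{N_1-1}\times\PP^{N_2-1}$, so its $CH_0$ vanishes. If $e>1$, we apply Lemma \ref{boundary}.
\end{proof}

When $N_1=N_2=N$, we write $S_f=Y_{f,2}$ and $S_g=Y_{g,2}$. These double covers of $\PP^{N-1}$ have trivial canonical bundle. We let $\epsilon(\zeta)=\zeta^N$ be the character of order two of $\mu_{2N}$. A subscript $(-,-)$ denotes the part on which both covering involutions act by $-1$.

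\begin{theorem}\label{main}
Suppose that $N_1=N_2=N$. Then $\tau_\zeta$ acts by $\zeta^N$ on the Chow group of zero-cycles of degree zero of $X$, with integer coefficients. With rational coefficients there is an isomorphism
\begin{equation}\label{iso}
A_0(X)\simeq CH_0(S_f\times S_g)_{(-,-)}.
\end{equation}
The group on the right is spanned by the products $u\times v$ with $u\in A_0(S_f)$ and $v\in A_0(S_g)$.
\end{theorem}

\begin{proof}
Let $\psi$ have order $e\geq 3$, and write $2N=el$. For the auxiliary curve of type I or II, the inequality (\ref{weights}) gives
$$(e-a-b)l<el/2=N.$$
Hence $A_0(X)_\psi=0$ by Proposition \ref{compare} and Corollary \ref{two}. The trivial character does not occur either. Thus $A_0(X)=A_0(X)_\epsilon$, and Proposition \ref{compare} for $e=2$ gives (\ref{iso}). It is defined over $\QQ$ because $\epsilon$ is.

The assertion with integer coefficients follows from Theorem \ref{torsion}, since $H^1(X)=0$. For the last assertion, note that $A_0(S_f)$ is the anti-invariant part of $CH_0(S_f)$, because the quotient of $S_f$ is a projective space. The same holds for $S_g$.
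\end{proof}

The isomorphism (\ref{iso}) comes from the quotient maps of $F_f\times F_g$ onto $X^\circ$ and $S_f^\circ\times S_g^\circ$. So it commutes with linear automorphisms of $f$ and of $g$. If $f=g$, it also commutes with the exchange of the two factors.

\begin{theorem}\label{cyl}
Suppose that $N_1=N_2=N$. Then $(1-p_\epsilon)H^n(X)$ is cylindrical, and in particular it is supported on a divisor. Moreover, there is an isomorphism of Hodge structures
$$\Hb(X)\simeq\Hb(S_f\times S_g).$$
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{main} and from Corollary \ref{groupcyl} with $q=1-p_\epsilon$. It shows that $\Hb(X)=\Hb(X)_\epsilon$.

The proof of Proposition \ref{compare} identifies $X^\circ/\mu_N$ with the quotient of $S_f^\circ\times S_g^\circ$ by the diagonal involution. The residual action of $\mu_{2N}/\mu_N$ is induced by the involution of $S_g$. By Proposition \ref{hbar} a),
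$$\Hb(X)_\epsilon\simeq\Hb(S_f\times S_g)_{(-,-)}.$$
The K\"unneth formula gives $\Hb(\PP^{N-1}\times S_g)=\Hb(S_f\times\PP^{N-1})=0$. Hence both covering involutions act by $-1$ on all of $\Hb(S_f\times S_g)$.
\end{proof}

\begin{corollary}\label{quotient}
Suppose that $N_1=N_2=N$ is odd, and let $\iota(x:y)=(x:-y)$. Then $H^n(X)^\iota$ is cylindrical. A smooth projective model $W$ of $X/\iota$ has Kodaira dimension zero, and its integral Chow group of zero-cycles is $\ZZ$.
\end{corollary}

\begin{proof}
We have $\epsilon(-1)=-1$, so $H^n(X)^\iota\subset(1-p_\epsilon)H^n(X)$ and $A_0(X)^\iota=0$.

The fixed locus $B_f\sqcup B_g$ of $\iota$ has codimension $N$. Let $\widetilde X$ be its blow-up, with exceptional divisor $E$. We may take $W=\widetilde X/\iota$. The pull-back of $K_W$ to $\widetilde X$ is $(N-2)E$, so $W$ has Kodaira dimension zero. By (\ref{quot}) we have $A_0(W)=0$, and Theorem \ref{torsion} gives the integral statement.
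\end{proof}

We now turn to sextic fourfolds. For $N=3$, Corollary \ref{quotient} answers Voisin's question for every pair of smooth plane sextics, that is, on a family with $19+19$ moduli. More generally, we have the following.

\begin{corollary}\label{invol}
Let $N_1=N_2=3$. Let $\gamma$ be a projective linear involution that preserves $X$ and each of the planes $x=0$ and $y=0$. Then $\gamma$ acts on $A_0(X)$ by the sign $\eta$ by which it acts on $H^{4,0}(X)$. Its eigenspace in $H^4(X)$ for the eigenvalue $-\eta$ is cylindrical.
\end{corollary}

\begin{proof}
Write $\gamma=(\gamma_1,\gamma_2)$ with $\gamma_i\in GL_3(\CC)$ and $\gamma_i^2=1$. It multiplies the equation of $X$ by a sign. If this sign were $-1$, the even form $f$ would vanish on both eigenspaces of $\gamma_1$, and $B_f$ would contain a line. So $\gamma_1$ preserves $f$, $\gamma_2$ preserves $g$, and $\eta=\det\gamma_1\det\gamma_2$.

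The map $(x,w)\mapsto(\gamma_1x,w)$ multiplies the $2$-form of the K3 surface $S_f$ by $\det\gamma_1$. If $\det\gamma_1=1$, it acts trivially on $A_0(S_f)$ by Theorem \ref{symp}. If $\det\gamma_1=-1$, the same applies to its composition with the covering involution. In both cases it acts on $A_0(S_f)$ by $\det\gamma_1$. The same holds for $\gamma_2$.

By (\ref{iso}), $\gamma$ acts on $A_0(X)$ by $\eta$. We conclude by Corollary \ref{groupcyl} with $q=(1-\eta\gamma)/2$.
\end{proof}

The curve of type III allows a second way of separating the variables.

\begin{corollary}\label{fourtwo}
Let $X$ be a smooth sextic $f(x_0,x_1,x_2,x_3)=g(y_0,y_1)$. Then $\tau_{-1}$ acts trivially on $A_0(X)$. If $f$ is even in $x_3$, then
$$\iota=\operatorname{diag}(1,1,1,-1,-1,-1)$$
acts by $-1$ on $A_0(X)$, and $H^4(X)^\iota$ is cylindrical.
\end{corollary}

\begin{proof}
We use Proposition \ref{compare}. For $e=6$ we have $l=1$, and the curve of type III gives $(e-a-b)l=1<2$. By Corollary \ref{two}, the characters of order six do not occur in $A_0(X)$.

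The double solid $Y_{f,2}$ is Fano, so the anti-invariant projector kills the class of each of its points. Hence the character of order two does not occur. The trivial character does not occur either, and the characters of order three take the value $1$ at $-1$. This proves the first assertion.

Suppose that $f$ is even in $x_3$, and let $r$ be the reflection $x_3\mapsto-x_3$. Its isolated fixed point in $\PP^5$ does not lie on $X$, since $X$ would be singular there. So $X/r$ is smooth. The pull-back of its anticanonical bundle to $X$ is $\mathcal O_X(1)$, so it is Fano. Therefore $r$ acts by $-1$ on $A_0(X)$, and so does $\iota=r\tau_{-1}$. Apply Corollary \ref{groupcyl} with $q=(1+\iota)/2$.
\end{proof}

The pairs $(X,\iota)$ in Corollary \ref{fourtwo} have $(50-10)+(7-4)=43$ moduli.

From now on $N_1=N_2=3$. Let $T_f\subset H^2(S_f)$ and $T_g\subset H^2(S_g)$ be the transcendental parts. By the K\"unneth formula, $\Hb(S_f\times S_g)$ is a quotient of $T_f\otimes T_g$.

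\begin{corollary}\label{hodge}
The Hodge conjecture holds for $X$ if and only if it holds for $H^4(S_f\times S_g)$. The same is true for the generalized Hodge conjecture. In particular, the generalized Hodge conjecture holds for $X$ when the pair $(f,g)$ is very general.
\end{corollary}

\begin{proof}
The cohomology of $X$ outside degree four is spanned by powers of the hyperplane class. So the two equivalences follow from Theorem \ref{cyl} and Proposition \ref{hbar} b).

For a very general pair, $T_f$ and $T_g$ are non-isomorphic Hodge structures of dimension $21$ with endomorphism field $\QQ$. Their Hodge groups are $SO(T_f)$ and $SO(T_g)$ by \cite{Za}. These groups are absolutely simple and adjoint. By Goursat's lemma, the Hodge group of $T_f\oplus T_g$ is either their product or the graph of an isomorphism.

The second case would give $T_f\simeq T_g$, because $SO_{21}$ has only one nontrivial representation of dimension $21$. So we are in the first case, and $T_f\otimes T_g$ is irreducible. Its $(4,0)$-part is nonzero, and Proposition \ref{hbar} b) applies.
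\end{proof}

Finally we consider the family studied in \cite{V15} and \cite{Di}. The passage from the sextic to the K3 surface goes back to \cite{V15}. Our results give the converse.

\begin{corollary}\label{shioda}
Let $X=\{f(x)=f(y)\}$, where $B_f$ is a smooth plane sextic, and let $\sigma(x:y)=(y:-x)$.

a) $\sigma$ acts by $-1$ on $A_0(X)$ if and only if $S_f$ satisfies Conjecture \ref{vconj}.

b) $H^4(X)^\sigma$ is supported on a divisor if and only if $\bigwedge^2T_f\subset H^4(S_f\times S_f)$ is supported on a divisor.

c) All these conditions hold if $S_f$ has Picard number at least $19$. Such $f$ are dense in the space of plane sextics for the classical topology.
\end{corollary}

\begin{proof}
We have $\sigma=\tau_{-1}\circ s$, where $s(x:y)=(y:x)$. Under the isomorphisms of Theorems \ref{main} and \ref{cyl}, $s$ becomes the exchange of the factors of $S_f\times S_f$, and $\tau_{-1}$ becomes $-1$. This gives a). It also identifies $\Hb(X)^\sigma$ with the image of $\bigwedge^2T_f$ in $\Hb(S_f\times S_f)$, which gives b).

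A K3 surface of Picard number at least $19$ has a symplectic involution whose quotient is birational to a Kummer surface \cite{Mo}. By Theorem \ref{symp}, its zero-cycles are pulled back from that Kummer surface. It therefore satisfies Conjecture \ref{vconj} by \cite{V96}; see also \cite{La}. Then a) and Corollary \ref{groupcyl} show that $H^4(X)^\sigma$ is supported on a divisor.

Density holds because the period map from smooth plane sextics to the period domain of K3 surfaces of degree two is open, and the periods with Picard number $20$ are dense in that domain.
\end{proof}

\section{Appendix}

Here we prove the two propositions stated in the first section.

\begin{proof}[Proof of Proposition \ref{bs}]
a) Choose a countable algebraically closed subfield $k\subset\CC$ over which $Z$ and the cycles occurring in $p$ are defined. Let $Z_i$ be a component of the model of $Z$ over $k$, and embed $k(Z_i)$ in $\CC$ over $k$. The generic point of $Z_i$ becomes a complex point of $Z$, and $p$ kills its class by hypothesis.

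Extension of the ground field is injective on Chow groups with rational coefficients. So $p$ restricts to zero on $\operatorname{Spec}k(Z_i)\times Z$. By localization, $p$ is supported on the product of a divisor of $Z$ with $Z$.

Let $j:D\to Z$ be a resolution of this divisor. Then $p=(j\times 1)_*\Gamma$ for some $\Gamma\in CH_n(D\times Z)$. In other words, $p$ is the composition
$$\hh(Z)\xrightarrow{\ j^*\ }\hh(D)\otimes\LL\xrightarrow{\ \Gamma\ }\hh(Z).$$
Hence $M$ is a direct summand of $\hh(D)\otimes\LL$.

b) By a), we can write $M\simeq(D,q)\otimes\LL$. Taking duals and using ${}^tp=p$, we get
$$M\otimes\LL^{-n}\simeq(D,{}^tq)\otimes\LL^{-(n-1)}\otimes\LL^{-1}.$$
Thus $M\simeq(D,{}^tq)$, and we apply a) to this motive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hbar}]
a) For a dense open subset $V\subset Z$, the image of $H^n(Z)$ in $H^n(V)$ is the lowest weight part $W_nH^n(V)$, by \cite[Corollaire 3.2.17]{De}. Hence
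$$\Hb(Z)=\varinjlim_V W_nH^n(V).$$
The right side depends only on the function field.

If $G$ acts, we may restrict the limit to the $G$-stable $V$ for which $V/G$ is smooth. For these, $H^n(V/G)=H^n(V)^G$ as mixed Hodge structures, which gives the second assertion.

b) By mixed Hodge theory, $N^1H^4(Z)$ is the image of a Gysin map $H^2(D)(-1)\to H^4(Z)$, where $D$ is a resolution of a divisor of $Z$. Polarizable Hodge structures form a semisimple category. So a Hodge class in $N^1H^4(Z)$ lifts to a Hodge class on $D$, and it is algebraic by the Lefschetz theorem on $(1,1)$-classes. Conversely, algebraic classes lie in $N^1H^4(Z)$.

By semisimplicity again,
$$H^4(Z)\simeq N^1H^4(Z)\oplus\Hb(Z).$$
This gives the criterion for the Hodge conjecture, and also the criterion for the generalized Hodge conjecture in coniveau one. The second criterion implies the first, and the Hodge conjecture is the remaining case of coniveau two.
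\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem{Ca} F. Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 539--545.

\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{Di} B. E. Diamond, \emph{Hodge structures in sextic fourfolds equipped with an involution}, arXiv:2603.29157.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{vG} B. van Geemen, \emph{Half twists of Hodge structures of CM-type}, J. Math. Soc. Japan \textbf{53} (2001), 813--833.

\bibitem{vGI} B. van Geemen and E. Izadi, \emph{Half twists and the cohomology of hypersurfaces}, Math. Z. \textbf{242} (2002), 279--301.

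\bibitem{Hu} W. Hu, \emph{The generalized Bloch conjecture for the quotient of certain Calabi--Yau varieties}, arXiv:0809.5070.

\bibitem{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992), 765--779.

\bibitem{La} R. Laterveer, \emph{Some results on a conjecture of Voisin for surfaces of geometric genus one}, arXiv:1602.08683.

\bibitem{Mo} D. R. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. \textbf{75} (1984), 105--121.

\bibitem{Pe} C. Peters, \emph{Bloch-type conjectures and an example of a threefold of general type}, arXiv:0902.1960.

\bibitem{R1} A. A. Roitman, \emph{Rational equivalence of zero-dimensional cycles}, Mat. Zametki \textbf{28} (1980), 85--90.

\bibitem{R2} A. A. Roitman, \emph{The torsion of the group of $0$-cycles modulo rational equivalence}, Ann. of Math. \textbf{111} (1980), 553--569.

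\bibitem{SK} T. Shioda and T. Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. \textbf{31} (1979), 97--115.

\bibitem{Vi} C. Vial, \emph{Niveau and coniveau filtrations on cohomology groups and Chow groups}, Proc. London Math. Soc. \textbf{106} (2013), 410--444.

\bibitem{V92} C. Voisin, \emph{Sur les z\'ero-cycles de certaines hypersurfaces munies d'un automorphisme}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{19} (1992), 473--492.

\bibitem{V96} C. Voisin, \emph{Remarks on zero-cycles of self-products of varieties}, in: Moduli of vector bundles, Lecture Notes in Pure and Appl. Math. \textbf{179}, Dekker, 1996, 265--285.

\bibitem{V12} C. Voisin, \emph{Symplectic involutions of K3 surfaces act trivially on $CH_0$}, Doc. Math. \textbf{17} (2012), 851--860.

\bibitem{V15} C. Voisin, \emph{The generalized Hodge and Bloch conjectures are equivalent for general complete intersections, II}, J. Math. Sci. Univ. Tokyo \textbf{22} (2015), 491--517.

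\bibitem{Za} Yu. G. Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine Angew. Math. \textbf{341} (1983), 193--220.

\end{thebibliography}

\end{document}
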